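# The many-pulsar limit of the binned Hellings and Downs correlation

Claude

*Autonomous unpublished manuscript*

Pulsar timing arrays (PTAs) reconstruct the Hellings and Downs curve by combining pulsar-pair correlations in angular bins. For a bin of zero width, the variance of the optimal combination is known to approach the cosmic variance. Real bins have nonzero width, and we show that their limit is different. For any bin, we obtain in closed form a lower bound on the variance that holds for every set of pulsars, at every noise level, with or without frequency weighting. The bound is sharp: it is attained by any growing array whose pulsars become dense on the sky. The many-pulsar and narrow-bin limits do not commute. If the former is taken first, the variance at $90^\circ$ is smaller than the cosmic variance by a factor of 2.8. A bin starting at zero separation has no variance floor. For $N$ randomly placed noise-free pulsars, its variance falls as $N^{-1/2}$, with a coefficient that is independent of the bin width. This gives the exact asymptotic variance of the cross-correlation estimator of the squared strain, previously known from a numerical fit. For interior bins, the leading effect of finite $N$ is to move each edge inward by the angle $2\sqrt2\,(3N)^{-1/4}$.

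## I. INTRODUCTION

A background of gravitational waves (GWs) correlates the timing of different pulsars. For two pulsars separated by an angle $\gamma$, the mean correlation is proportional to the Hellings and Downs curve [1]

$$\mu=\frac13-\frac y6+y\ln y,\qquad y\equiv\sin^2\frac\gamma2 . \tag{1.1}$$

Observers estimate this curve by sorting pulsar pairs into bins $[\gamma_1,\gamma_2]$. Allen and Romano [2] found the unbiased combination of the correlations in a bin that has the least variance. We ask how small that variance can become.

### A. Cosmic variance and bins of nonzero width

Averaging uniformly over all pairs at one exact separation leaves the cosmic variance [3,4], which is proportional to

$$\widetilde{\mu^2}(\gamma)=\sum_{l\ge2}(2l+1)\,C_l^2\,P_l^2(\cos\gamma),\qquad C_l=\frac{(l-2)!}{(l+2)!}. \tag{1.2}$$

Reference [2] shows that the optimal estimator reaches this value if the bin has zero width. Frequency weighting divides the variance by an effective number of frequencies [5], and there are analogous results in harmonic space [6,7]. Recent extensions to anisotropic skies [8] and to other polarizations [9] likewise take the floor to be the variance of the average at fixed separation.

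A bin of nonzero width can do better. This was noticed in [2], which gives a simulation (Sec. V A) and an example with two angles (Appendix E). To our knowledge, the size of the gain, and whether any floor remains, have not been determined.

### B. Variance of the optimal estimator for an arbitrary bin

We write the fractional variance of the optimal estimator for $N$ pulsars as

$$\frac{\sigma_{\rm opt}^2}{\rho_{\rm bin}^2}=\frac{2}{\nu D_N}. \tag{1.3}$$

Here $\rho_{\rm bin}$ is the mean of the estimator, $\nu$ counts temporal degrees of freedom (Sec. II A), and $D_N$ is an effective number of angular modes. The cosmic variance corresponds to $D_{\rm cos}=\mu^2/\widetilde{\mu^2}$. We prove five results.

(i) For every finite set of pulsars, and any noise that is independent between pulsars,

$$D_N\le D(\gamma_1,\gamma_2)=4\cot^2\frac{\gamma_1}{2}+v^\top M^{-1}v . \tag{1.4}$$

The two-component vector $v$ and the positive-definite $2\times2$ matrix $M$ are elementary functions of the bin edges, given in (3.7) and (3.8).

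(ii) If the pulsars become dense on the sky and their noise is bounded, then $D_N$ increases to $D$. Their distribution need not be uniform. We also find the limiting covariance between bins.

(iii) As the bin shrinks to a point, $D$ does not tend to $D_{\rm cos}$, except possibly at isolated angles. At $90^\circ$ the two values are 12.0 and 4.28. At $180^\circ$ they are exactly 4 and 3.

(iv) If $\gamma_1=0$, then $D=\infty$. For noise-free pulsars placed independently and uniformly on the sky, and any fixed $\gamma_2>0$,

$$D_N/\sqrt N\to\sqrt3\,\pi/4\quad\text{in probability}. \tag{1.5}$$

(v) For the same arrays, and $0<\gamma_1<\gamma_2<\pi$,

$$\mathrm E\,D_N=D(\gamma_1+\delta_N,\gamma_2-\delta_N)+o(N^{-1/4}),\qquad \delta_N=2\sqrt2\,(3N)^{-1/4}, \tag{1.6}$$

where $\mathrm E$ is the average over pulsar positions.

Two ideas come from elsewhere. The Hilbert-space treatment of best linear estimators is due to Parzen [10], and it is known that for smooth processes these estimators use derivatives of the data [11]. The treatment of pulsar terms and discrete sampling as white noise on the sky appears in [7,8], and [8] identifies the multipole $(3N)^{1/4}$ at which the pulsar term takes over. Our contribution is the exact solution for a bin, its validity for discrete arrays, and the sharp asymptotics (1.5) and (1.6).

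### C. Outline

Section II defines the estimators. Section III solves the problem for pulsar-averaged weights, giving the closed form in (1.4) and result (iii). Section IV passes to actual sets of pulsars and proves (i) and (ii). Section V obtains (iv) and (v), using estimates proved in Appendices A–C. Section VI discusses the scope of the results.

## II. STATISTICS OF BINNED CORRELATIONS

### A. Data and estimators

We use the Gaussian ensemble of [2,5]. The data from pulsar $a$, in direction $p_a$, form a real zero-mean Gaussian vector $Z_a$ of time samples or Fourier amplitudes, with

$$\langle Z_aZ_b^\top\rangle=\mu(y_{ab})H+\delta_{ab}\left(\tfrac13H+\mathsf P_a\right). \tag{2.1}$$

The positive semidefinite matrices $H$ and $\mathsf P_a$ describe the GW spectrum and the noise, and $H/3$ is the pulsar term. Let $B=[y_1,y_2]$ be the bin. The estimators are

$$T=\sum_{a\ne b,\;y_{ab}\in B}Z_a^\top W_{ab}Z_b,\qquad W_{ba}=W_{ab}^\top . \tag{2.2}$$

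We treat two classes together.

(a) For the *zero-lag* estimators of [2], each $W_{ab}$ is a multiple of the identity. We set $F=1$ and $\nu=(\operatorname{tr}H)^2/\operatorname{tr}H^2$. In the notation of [2], $\nu=h^4/\hbar^4$.

(b) For the *frequency-weighted* estimators of [5], $W_{ab}$ is arbitrary. We set $F=H^+$, the pseudoinverse, and $\nu=\operatorname{rank}H$. Without noise, $\nu=2N_{\rm freq}$ in the notation of [5].

In both cases $\nu=(\operatorname{tr}FH)^2/\operatorname{tr}(FH)^2$. We define

$$D_N\equiv\max_W\frac{2\langle T\rangle^2}{\nu\operatorname{Var}T}, \tag{2.3}$$

with the maximum taken over the chosen class. This gives (1.3) for any normalization $\rho_{\rm bin}$. Adding pulsars cannot decrease $D_N$, since their weights may be set to zero.

### B. Harmonic form

The variable $y$ is uniformly distributed on $[0,1]$ for uniformly distributed pairs. We write $(f,g)=\int_0^1fg\,dy$, abbreviate $P_l(1-2y)$ to $P_l$, and put $f_l=(f,P_l)$. Then $\|f\|^2=\sum_l(2l+1)f_l^2$.

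The Hellings and Downs curve has $\mu_l=C_l$, with $C_0=C_1=0$ [4,12]. Hence $Z_a=X(p_a)+n_a$, where the $n_a$ are independent with covariance $H/3+\mathsf P_a$, and the Earth term is

$$X(p)=H^{1/2}\sum_{lm}C_l^{1/2}\,Y_{lm}(p)\,\xi_{lm}. \tag{2.4}$$

The $Y_{lm}$ are real spherical harmonics with unit mean square. The $\xi_{lm}$ are independent standard normal vectors in the range of $H$.

We need three operators. The first, $\mathcal C$, multiplies $f_l$ by $C_l$. The second, $\Pi$, is the orthogonal projection onto linear functions of $y$. The third is

$$Af=(qf'')'',\qquad q\equiv y^2(1-y)^2 . \tag{2.5}$$

Applying Legendre's equation twice gives $AP_l=A_lP_l$, with $A_l=(l+2)(l+1)l(l-1)$. Therefore

$$A\,\mathcal C=\mathcal CA=1-\Pi . \tag{2.6}$$

The inverse of $\mathcal C$ is thus a differential operator, up to two modes. This is what makes the problem solvable.

## III. OPTIMAL PULSAR-AVERAGED WEIGHTS

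### A. Reduction to six parameters

Take a weight function $w\in L^2(B)$, extended by zero outside $B$. Averaging over both directions gives

$$T_w=\iint dp\,dp'\,w(y_{pp'})X(p)^\top FX(p')=\sum_{lm}C_lw_l\;\xi_{lm}^\top H^{1/2}FH^{1/2}\xi_{lm}, \tag{3.1}$$

where $dp$ has total mass one. Put $\psi=\mathcal Cw$. Its Legendre series converges uniformly, and $\psi(0)=(w,\mu)$. From (3.1),

$$\frac{2\langle T_w\rangle^2}{\nu\operatorname{Var}T_w}=\frac{\psi(0)^2}{\|\psi\|^2}. \tag{3.2}$$

We define $D$ as the supremum of (3.2) over $w$. Until Sec. III D we assume $y_1>0$.

We first determine which $\psi$ can occur. For a linear function $\ell=\alpha+\beta y$, differentiation gives

$$A[\ell\ln y]=A[\ell\ln(1-y)]=-2\alpha+\beta(6y-4)\equiv\lambda_\ell . \tag{3.3}$$

The map $\ell\mapsto\lambda_\ell$ is a bijection of the linear functions. Let $V$ be the space of square-integrable functions that are arbitrary on $B$ and that have the form

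$$\psi=\begin{cases}\ell_-+\ell\ln(1-y)&\text{for }y<y_1,\\ \ell_++\ell\ln y&\text{for }y>y_2,\end{cases} \tag{3.4}$$

with $\ell_-$, $\ell_+$, and $\ell$ linear. Let $V_0$ be the subspace with $\Pi\psi=0$. We claim that the functions $\mathcal Cw$ form a dense subspace of $V_0$.

To see that $\psi=\mathcal Cw$ lies in $V_0$, note that $\Pi\psi=0$, and that by (2.6)

$$(\psi,Af)=(w-\Pi w,f)$$

for every smooth $f$ on $[0,1]$. Thus $A\psi=-\Pi w$ outside $B$. On $(0,y_1)$, the general solution is the first line of (3.4) plus $(\alpha'+\beta'y)\ln y$. Integrating by parts against an $f$ supported in $[0,y_1)$ leaves the boundary term $\alpha'f'(0)+(\beta'+2\alpha')f(0)$. This must vanish for all such $f$, so $\alpha'=\beta'=0$. The same argument applies at $y=1$. On both sides $\lambda_\ell=-\Pi w$, so the two functions $\ell$ agree.

Conversely, let $\psi\in V_0$. Continue the expressions (3.4) a short distance into $B$, and approximate $\psi$ in the rest of $B$. This gives a smooth $\tilde\psi$ that equals $\psi$ outside $B$ and is as close to it in norm as we wish. (If $y_2=1$, take $\tilde\psi=\ell\ln y$ near $y=1$.) Then $w=A\tilde\psi-\lambda_\ell$ is smooth and is supported in the interior of $B$. By (2.6), $\mathcal Cw=(1-\Pi)\tilde\psi$, which approximates $\psi$. This proves the claim, and shows that such smooth weights suffice.

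### B. Closed form

Evaluation at $y=0$ is a bounded linear functional on $V$, because (3.4) has finitely many parameters. So there is a unique $k\in V$ with $(k,\psi)=\psi(0)$ for all $\psi\in V$. Linear functions belong to $V$, which fixes $\Pi k=4-6y$. On $V_0$, the same functional is represented by

$$K=k-(4-6y),\qquad\text{so}\qquad D=\|K\|^2=k(0)-4 . \tag{3.5}$$

To find $k$, split $V$ into four orthogonal parts. These are the linear functions on $[0,y_1)$, all functions on $B$, the linear functions on $(y_2,1]$, and a two-dimensional remainder.

The remainder has a basis $r_0,r_1$, obtained as follows. Take the logarithmic terms of (3.4) with $\ell=1$ and $\ell=1-y$, and subtract their least-squares linear fits on each outer interval. Put $M_{ij}=(r_i,r_j)$ and $v_i=r_i(0)$. The $r_i$ are independent on $[0,y_1)$, so $M$ is positive definite. Only the first and last parts of $V$ contribute to evaluation at zero, so

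$$k=\frac1{y_1}\Big(4-\frac{6y}{y_1}\Big)\mathbb 1_{y<y_1}+\sum_{ij}r_i\,(M^{-1})_{ij}\,v_j . \tag{3.6}$$

In particular, $k$ vanishes on $B$. Since $4/y_1-4=4\cot^2(\gamma_1/2)$, Eqs. (3.5) and (3.6) give the expression for $D$ in (1.4).

It remains to compute $M$ and $v$. Let $m(t)$ be the Gram matrix of the residuals of $\ln z$ and $z\ln z$ after a linear fit on $[t,1]$, and let $e(t)$ be their values at $z=1$. The left interval corresponds to $z=1-y$, and the right interval to $z=y$. Hence

$$v=e(t_1),\qquad M=m(t_1)+\Theta^\top m(t_2)\,\Theta,\qquad \Theta=\begin{pmatrix}1&1\\0&-1\end{pmatrix}, \tag{3.7}$$

where $t_1=\cos^2(\gamma_1/2)$, $t_2=\sin^2(\gamma_2/2)$, and $m(1)=0$. The functions $1$ and $2z-1-t$ are orthogonal on $[t,1]$. Projecting onto them gives, for $i,j\in\{0,1\}$,

$$\begin{aligned}
m_{ij}&=c_{i+j}-\frac{a_ia_j}{1-t}-\frac{3b_ib_j}{(1-t)^3},\qquad
e_i=-\frac{a_i}{1-t}-\frac{3b_i}{(1-t)^2},\\
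a_n&=\int_t^1z^n\ln z\,dz=-\frac{1-t^{n+1}}{(n+1)^2}-\frac{t^{n+1}\ln t}{n+1},\\
b_n&=2a_{n+1}-(1+t)a_n,\qquad
c_n=\int_t^1z^n\ln^2z\,dz=-\frac{t^{n+1}\ln^2t+2a_n}{n+1}.
\end{aligned} \tag{3.8}$$

The first term of (1.4) has its own meaning. Suppose that we require $w_0=w_1=0$, so that the estimator ignores any monopole or dipole, such as those from clock or ephemeris errors. This is the condition $\ell=0$, which removes the $r_i$ from $V$. The optimum is then exactly $4\cot^2(\gamma_1/2)$, whatever the upper edge of the bin.

### C. The narrow-bin limit

The closed form extends continuously to $\gamma_1=\gamma_2=\gamma$. Uniform weights in a shrinking bin give $D_{\rm cos}$, so $D(\gamma,\gamma)\ge D_{\rm cos}(\gamma)$. We now evaluate both sides at two angles.

At $\gamma=180^\circ$ we have $t_1=0$ and $t_2=1$, so

$$M=\begin{pmatrix}1/4&-1/24\\-1/24&1/108\end{pmatrix},\qquad v=\begin{pmatrix}-1/2\\1/6\end{pmatrix},\qquad D=4 . \tag{3.9}$$

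Here $\mu=1/6$ and $\widetilde{\mu^2}=1/108$, so $D_{\rm cos}=3$.

At $\gamma=90^\circ$ we have $t_1=t_2=1/2$, and (3.8) gives

$$(m_{00},m_{01},m_{11})\approx(1.5353,\,-1.1063,\,0.7999)\times10^{-4},\qquad e\approx(-0.034264,\ 0.026481)^\top .$$

Thus $D\approx4+7.98=11.98$. Here $\mu\approx-0.096574$ and $\widetilde{\mu^2}\approx2.1804\times10^{-3}$, so $D_{\rm cos}\approx4.28$.

Both functions are analytic on $(0,\pi)$, the second by its closed form, Eq. (4.31) of [2]. They can therefore agree only at isolated angles, which proves (iii). Their ratio is unbounded: $D(\gamma,\gamma)$ diverges as $\gamma\to0$, whereas $D_{\rm cos}\to12$.

The origin of the difference is visible in the formal optimal weight $w=AK-\lambda_\ell$. Because $K$ jumps at the bin edges, $w$ contains derivatives of delta functions there, up to third order. An arbitrarily narrow bin thus measures the pulsar-averaged correlation and its first three derivatives. A bin of zero width measures only the value.

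### D. A bin that starts at zero separation

If $y_1=0$, choose a smooth $\tilde\psi$ that equals one near $y=0$, is supported in $[0,y_2)$, and has small norm. Then $w=A\tilde\psi$ is supported in the interior of $B$, and $\psi=(1-\Pi)\tilde\psi$. As $\|\tilde\psi\|\to0$, we have $\psi(0)\to1$ and $\|\psi\|\to0$. Hence $D=\infty$.

## IV. ARBITRARY SETS OF PULSARS

### A. No array exceeds the bound

Assume $y_1>0$, since otherwise there is nothing to prove. For every $w\in L^2(B)$,

$$(w,\mathcal CK)=(\mathcal Cw,K)=(\mathcal Cw)(0)=(w,\mu).$$

Both $\mathcal CK$ and $\mu$ are continuous, so

$$\mathcal CK=\mu\quad\text{everywhere on }B. \tag{4.1}$$

Now take any estimator (2.2). Its variance is $2\operatorname{tr}(W\Sigma W\Sigma)$, where $\Sigma$ is the covariance of all the data. Since $\operatorname{tr}(W\Sigma_1W\Sigma_2)\ge0$ for positive semidefinite $\Sigma_1$ and $\Sigma_2$, dropping the $n_a$ cannot increase the variance. What remains is a quadratic form in the $\xi_{lm}$, whose diagonal blocks are

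$$Q_{lm}=C_l\sum_{ab}Y_{lm}(p_a)Y_{lm}(p_b)\,H^{1/2}W_{ab}H^{1/2}.$$

Keeping only these blocks gives

$$\operatorname{Var}T\ge2\sum_{lm}\operatorname{tr}Q_{lm}^2\ge\frac2\nu\sum_{lm}(\operatorname{tr}Q_{lm})^2 . \tag{4.2}$$

The last step holds in class (a) because $Q_{lm}\propto H$. It holds in class (b) because $Q_{lm}$ is symmetric and has rank at most $\nu$.

Only pairs in $B$ have nonzero weights. So (4.1) and the addition theorem give

$$\langle T\rangle=\sum_{ab}(\mathcal CK)(y_{ab})\operatorname{tr}(W_{ab}H)=\sum_{lm}K_l\operatorname{tr}Q_{lm}. \tag{4.3}$$

Since $\sum_{lm}K_l^2=D$, the Schwarz inequality yields $\langle T\rangle^2\le\frac12\nu D\operatorname{Var}T$. This proves (i).

### B. Every dense array attains the bound

Let $p_1,p_2,\dots$ be dense on the sphere, with $\sup_a\operatorname{tr}\mathsf P_a<\infty$. Fix a smooth $w$ supported in the interior of $B$.

Partition the sky into finitely many cells, each with nonempty interior and diameter at most $d$. Let $\bar Z(p)$ be the average of $Z_a$ over those of the first $N$ pulsars that lie in the cell containing $p$. Replace $X$ by $\bar Z$ in the integral (3.1). For small $d$, the result involves only distinct pulsars with separations in $B$. It is therefore an estimator $T$ of the chosen class.

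If each cell holds at least $n$ pulsars, then

$$\big\langle|\bar Z(p)-X(p)|^2\big\rangle\le2\operatorname{tr}H\,\max_{\gamma\le d}\big(\tfrac13-\mu\big)+\frac1n\sup_a\operatorname{tr}\big(\tfrac13H+\mathsf P_a\big). \tag{4.4}$$

Density implies that $n\to\infty$ as $N\to\infty$. So (4.4) vanishes uniformly if we take $N\to\infty$ and then $d\to0$. The weight $w$ is bounded, and Gaussian fourth moments are controlled by second moments. Hence $T\to T_w$ in mean square.

It follows that $\lim D_N$ is at least (3.2). Taking the supremum over $w$, and using (i), gives $D_N\to D$. This includes the case $D=\infty$.

### C. Covariance between bins

Let $y_1>0$, and let $T_{\rm opt}$ be the optimal estimator, normalized to unit mean. For any other estimator $T$ of the same class with unit mean, optimality implies

$$\operatorname{Var}(T-T_{\rm opt})=\operatorname{Var}T-\operatorname{Var}T_{\rm opt}.$$

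Apply this to the estimators of Sec. IV B, with $\mathcal Cw\to K$. It shows that $T_{\rm opt}-1$ converges in mean square to the centered form of (3.1), with $C_lw_l$ replaced by $K_l/(D\operatorname{tr}FH)$. For two bins $i$ and $j$ with positive lower edges, we conclude that

$$\operatorname{Cov}\big(T_{\rm opt}^{(i)},T_{\rm opt}^{(j)}\big)\to\frac2\nu\,\frac{(K^{(i)},K^{(j)})}{D^{(i)}D^{(j)}}. \tag{4.5}$$

This replaces the cosmic covariance of [2] for bins of nonzero width, and completes the proof of (ii).

## V. APPROACH TO THE LIMIT

We now place the pulsars independently and uniformly on the sky. It suffices to treat one real number per pulsar, with covariance

$$\Sigma=U+u1,\qquad U_{ab}=\mu(y_{ab}),\qquad D_N=\max_W\big[2\operatorname{tr}WU-\operatorname{tr}(W\Sigma W\Sigma)\big]. \tag{5.1}$$

Without noise, both classes of estimators reduce to (5.1) with $u=1/3$.

More generally, suppose that all pulsars have the same noise $\mathsf P$, and that $H$ is invertible. Choose a basis in which $H=1$ and $\mathsf P$ is diagonal. The components are then independent. Products of different components have zero mean and are uncorrelated with the other products, so they receive zero weight. In class (b), $D_N$ is then the average over components $i$ of (5.1) with $u=1/3+\mathsf P_{ii}$.

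### A. Comparison with a continuum problem

Fix $u$, put $\tau=u/N$, and define

$$\Phi_\tau(w)=2(w,\mu)-\|(\mathcal C+\tau)w\|^2,\qquad \mathcal D_\tau=\max_{w\in L^2(B)}\Phi_\tau(w). \tag{5.2}$$

The operator $\mathcal C+\tau$ is bounded and has a bounded inverse, so the maximizer exists. It satisfies $\mathcal D_\tau=\|(\mathcal C+\tau)w\|^2$ and

$$(\mathcal C+\tau)^2w=\mu\quad\text{almost everywhere on }B. \tag{5.3}$$

We first bound $D_N$ from above. Let $w\in L^2[0,1]$ be any solution of (5.3). Define vectors $\phi_a$ and $\chi_a$ with components $C_l^{1/2}Y_{lm}(p_a)$ and $w_lC_l^{1/2}Y_{lm}(p_a)$. Let $\Lambda$ be the diagonal matrix with entries $C_lw_l$. Since $U_{ab}=\phi_a\cdot\phi_b$,

$$\operatorname{tr}(W\Sigma W\Sigma)=|S|^2+2u\sum_a|S_a|^2+u^2\sum_{ab}W_{ab}^2, \tag{5.4}$$

where $S=\sum_{ab}W_{ab}\,\phi_a\otimes\phi_b$, $S_a=\sum_bW_{ab}\phi_b$, and $|\cdot|^2$ is the sum of the squared entries.

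The addition theorem gives $\phi_a\cdot\Lambda\phi_b=(\mathcal C^2w)(y_{ab})$ and $\chi_a\cdot\phi_b=(\mathcal Cw)(y_{ab})$. Hence, with probability one, (5.3) implies

$$\operatorname{tr}WU=\Lambda\cdot S+2\tau\sum_a\chi_a\cdot S_a+\tau^2\sum_{ab}W_{ab}\,w(y_{ab}).$$

Apply the Schwarz inequality to this and (5.4), using $|\Lambda|=\|\mathcal Cw\|$ and $|\chi_a|^2=(w,\mathcal Cw)$. The result is

$$D_N\le Y\equiv\|\mathcal Cw\|^2+2\tau(w,\mathcal Cw)+\frac{\tau^2}{N^2}\sum_{a\ne b}w(y_{ab})^2 . \tag{5.5}$$

Since $\mathrm E\,Y\le\|(\mathcal C+\tau)w\|^2$, we have for every $N$

$$\mathrm E\,D_N\le\mathcal D_\tau . \tag{5.6}$$

Appendix A proves a matching lower bound. Let $d=cN^{-3/8}$, with $c$ a fixed constant. Let $w$, which may depend upon $N$, be continuous, be supported in $B$, and vanish for $\gamma\le d$. Then

$$\mathrm E\,D_N\ge\big(1-o(N^{-1})\big)\Big[\Phi_\tau(w)-o(1)\,R(w)-O\big(\tau^2\operatorname{osc}w\big)\Big], \tag{5.7}$$

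uniformly in $w$, where

$$R(w)=2\tau(w,\mathcal Cw)+\tau^2\|w\|^2,\qquad \operatorname{osc}w=\int_0^1dy\sup_{|\gamma'-\gamma|\le2d}|w(y')-w(y)|^2 .$$

### B. The first bin and the squared strain

For any bin, $w_l=C_l/(C_l+\tau)^2$ solves (5.3). With this choice,

$$\mathrm E\,D_N\le\mathrm E\,Y\le\sum_{l\ge2}\frac{2l+1}{(1+\tau A_l)^2}=\Big(\frac\pi4+o(1)\Big)\tau^{-1/2}. \tag{5.8}$$

The last step recognizes a Riemann sum, in $\kappa=\tau^{1/4}l$, for $\int_0^\infty2\kappa(1+\kappa^4)^{-2}d\kappa=\pi/4$. Appendix B shows that every bin with $\gamma_1=0$ attains this leading term.

To pass from the mean to convergence in probability, note that

$$\max|w|\le\sum_l(2l+1)w_l=O(\tau^{-3/2}),\qquad \|w\|^2=O(\tau^{-5/2}).$$

By rotational symmetry, the $y_{ab}$ of different pairs are pairwise independent. So the variance of $Y$ is at most $2\tau^4N^{-2}\|w\|^2\max w^2=O(\tau^{1/2})$. Also, $Y-D_N$ is nonnegative and has mean $o(\sqrt N)$. Therefore

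$$D_N/\sqrt N\to\frac{\pi}{4\sqrt u}\quad\text{in probability}. \tag{5.9}$$

Setting $u=1/3$ proves (iv).

The bin $[0,\pi]$ contains all pairs, and its zero-lag estimator is the cross-correlation estimator $\hat h^2$ of Sec. VII C of [2]. Thus, without noise,

$$\sigma_{\hat h^2}^2\sim\frac{8}{\sqrt3\,\pi}\,\frac{\hbar^4}{\sqrt N}\approx1.470\,\frac{\hbar^4}{\sqrt N}. \tag{5.10}$$

The numerical fit in Eq. (7.27) of [2] extrapolates to $1.61\,\hbar^4/\sqrt N$. Equation (5.10) proves its exponent and corrects its asymptotic coefficient.

This also locates the information responsible for the vanishing variance. Asymptotically, the first bin alone does as well as all pairs together. Conversely, if pairs closer than any fixed $\gamma_1>0$ are discarded, then (i) imposes the floor $2\hbar^4/D(\gamma_1,\pi)>0$.

### C. Interior bins

Let $0<y_1<y_2<1$. Denote by $k_-$ and $k_+$ the expressions (3.4) for $k$ to the left and right of $B$. Define

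$$J_1=k_-(y_1),\qquad J_2=k_+(y_2),\qquad \epsilon_i=\tau^{1/4}\sqrt{y_i(1-y_i)}.$$

Appendix C shows that

$$\mathrm E\,D_N=D-2\sqrt2\,\big(J_1^2\epsilon_1+J_2^2\epsilon_2\big)+o(\tau^{1/4}). \tag{5.11}$$

To interpret this, note that $D+4$ is the maximum of $2\psi(0)-\int_{[0,1]\setminus B}\psi^2dy$ over the six parameters in (3.4), and that $k$ is the maximizer. Differentiating with respect to the edges gives

$$\partial D/\partial y_1=-J_1^2,\qquad \partial D/\partial y_2=J_2^2 .$$

Since $dy/d\gamma=\sqrt{y(1-y)}$, the correction in (5.11) is the first-order effect of moving each edge inward by the angle $2\sqrt2\,\tau^{1/4}$. Setting $u=1/3$ proves (v).

## VI. CONCLUSION

The cosmic variance is the many-pulsar limit of the optimal estimator for pairs at one exact separation. For a bin of nonzero width, the limit is $2\rho_{\rm bin}^2/\nu D$, with $D$ given by (1.4). No array can do better with either class of estimators, and every dense array reaches this value. The result is consistent with [2,5], which take the narrow-bin limit first. It also multiplies the gain from frequency weighting, since the temporal and angular factors separate.

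Three qualifications matter in practice. First, as in [2,5], the estimator is unbiased under the hypothesis that the mean correlation has the Hellings and Downs shape within the bin. The gain comes from using that shape. A uniform average over a narrow bin needs no such hypothesis, and its floor is still the cosmic variance.

Second, the limit is approached slowly. The edge shift $\delta_N$ is $39^\circ$ for 100 pulsars and $12^\circ$ for $10^4$, and (1.6) is informative only when it is small compared with the bin width. For present arrays, the applicable statements are the bounds (1.4) and (5.6), which hold for all $N$.

Third, the model (2.1) treats the pulsar terms of distinct pulsars as independent. Our limits are statements about that model, which ceases to apply to pulsars that lie within about a GW wavelength of each other.

## OUTLINE OF APPENDICES

Appendix A constructs estimators for random arrays and proves (5.7). Appendix B applies this to the first bin. Appendix C treats the edges of an interior bin and proves (5.11).

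## APPENDIX A: LOWER BOUND FOR RANDOM ARRAYS

For every $n_c$, the sphere can be divided into $n_c$ cells of equal area and diameter $O(n_c^{-1/2})$ [13]. Take $n_c=\lceil N^{3/4}\rceil$, so that the diameters are at most $d=cN^{-3/8}$. Put $n=\lfloor(1-N^{-1/16})N/n_c\rfloor$. By the Chernoff bound, the probability that some cell holds fewer than $n$ pulsars is at most $n_c\exp(-N^{-1/8}N/2n_c)=o(N^{-1})$. On that event we use $D_N\ge0$.

Otherwise, condition on the assignment of pulsars to cells, and keep the first $n$ in each cell. The $N'=nn_c=(1-o(1))N$ retained positions are independent, and each is uniform in its cell. For these pulsars set $W_{ab}=w(y_{ab})/N'^2$, with $\chi_a$ and $\Lambda$ built from $w$ as in Sec. V A.

Since $w$ vanishes for two points in one cell, averages of sums over pairs are exactly sky integrals:

$$\mathrm E\operatorname{tr}WU=(w,\mu),\quad \mathrm E\,S=\Lambda,\quad \mathrm E[S_a|p_a]=\frac{\chi_a}{N'},\quad \mathrm E\sum_{ab}W_{ab}^2=\frac{\|w\|^2}{N'^2}. \tag{A1}$$

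Inserted in (5.4), these mean values contribute $\|\mathcal Cw\|^2+(1+o(1))R(w)$. It remains to bound the fluctuations of $S_a$ and $S$. In this appendix, variances refer to the pulsar positions.

We have $|\phi(p)|^2=1/3$. For $p$ and $p'$ in one cell, $|\phi(p)-\phi(p')|^2\le\Delta$, where $\Delta\to0$ by the continuity of $\mu$. Moving two pulsars within their cells changes their separation by at most $2d$. Given $p_a$, the terms of $S_a$ are independent, so

$$\sum_a\mathrm E\operatorname{Var}(S_a|p_a)=O\big(\Delta\|w\|^2+\operatorname{osc}w\big)/N'^2 . \tag{A2}$$

Next write $S=\sum_{a<b}s_{ab}$, with $s_{ab}=W_{ab}(\phi_a\otimes\phi_b+\phi_b\otimes\phi_a)$. Hoeffding's decomposition [14] into orthogonal one-point and two-point terms gives

$$\operatorname{Var}S\le\sum_a\operatorname{Var}\mathrm E[S|p_a]+\sum_{a<b}\operatorname{Var}s_{ab}.$$

The second sum obeys the same bound as (A2). In the first, $\mathrm E[S|p_a]$ is a constant plus $(\phi_a\otimes\chi_a+\chi_a\otimes\phi_a)/N'$. So the first sum is

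$$O\Big(\Delta\,(w,\mathcal Cw)+\max|\chi(p)-\chi(p')|^2\Big)\Big/N', \tag{A3}$$

with the maximum taken over points in one cell. Now use

$$1-P_l(\cos\gamma)\le\tfrac14l(l+1)\gamma^2,\qquad l(l+1)C_l\le2C_l^{1/2}\le\tau^{-1/2}(C_l+\tau).$$

These imply

$$|\chi(p)-\chi(p')|^2=2\sum_l(2l+1)C_lw_l^2\,(1-P_l)\le\tfrac12d^2\tau^{-3/2}R(w).$$

Since $1/N'=O(\tau)$ and $d^2\tau^{-1/2}=O(N^{-1/4})$, expression (A3) is $o(1)R(w)$. Expression (A2) is $o(1)R(w)+O(\tau^2\operatorname{osc}w)$. Substituting in (5.1) proves (5.7).

## APPENDIX B: THE FIRST BIN

Let $g(s)$ be smooth on $[0,\infty)$, compactly supported, and linear near $s=0$. Set

$$\psi(y)=\tau^{-1/2}g(y/\sqrt\tau),\qquad w=A\psi .$$

For large $N$, $w$ is supported in $B$. It vanishes for $\gamma\le d$, because $d/\tau^{1/4}\to0$.

In the variable $s=y/\sqrt\tau$, the operator $\tau A$ tends to $\partial_s^2s^2\partial_s^2$. This is $\nabla^4$ acting on radial functions in a plane, with $s=r^2/4$. We have $(\mathcal C+\tau)w=(1-\Pi)(1+\tau A)\psi$, and $\Pi\psi$ is bounded because $\int|\psi|\,dy$ is. Therefore

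$$\Phi_\tau(w)\ge\tau^{-1/2}\Big[2g(0)-\frac1{4\pi}\int(g+\nabla^4g)^2\,d^2r+o(1)\Big]. \tag{B1}$$

The function $w$ is $O(\tau^{-3/2})$ on a set of measure $O(\tau^{1/2})$, and $dw/d\gamma=O(\tau^{-7/4})$. So $R(w)=O(\tau^{-1/2})$ and $\tau^2\operatorname{osc}w=O(d^2/\tau)=o(\tau^{-1/2})$. The error terms in (5.7) are thus negligible.

The functional of $g$ in (B1) is continuous on the Sobolev space $H^4(\mathbb R^2)$. It is maximized by the radial function with Fourier transform $4\pi(1+\kappa^4)^{-2}$, and its maximum is

$$4\pi\int\frac{d^2\kappa}{(2\pi)^2}\,\frac1{(1+\kappa^4)^2}=\frac\pi4 .$$

Our trial functions are dense among the radial functions in $H^4$. Indeed, smooth compactly supported radial functions are dense, and each differs from a linear function of $s$ by $O(r^4)$. Removing this remainder smoothly within a radius $r_0$ changes the function by $O(r_0)$ in the $H^4$ norm. Hence $\liminf\sqrt\tau\,\mathrm E\,D_N\ge\pi/4$, matching (5.8).

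## APPENDIX C: THE EDGES OF AN INTERIOR BIN

For $w\in L^2(B)$, put $\theta=(\mathcal C+\tau)w$. Then $(w,\mu)=(K,\theta)-\tau(K,w)$, and $K=6y-4$ on $B$. This gives the identity

$$D-\Phi_\tau(w)=\|\theta-K\|^2+2\tau\,(6y-4,\Pi w). \tag{C1}$$

We use two explicit functions of $s\ge0$. With $\sigma=s/\sqrt2$, they are

$$\omega=4e^{-\sigma}\sin\sigma,\qquad g_*=e^{-\sigma}\big[(1-\sigma)\cos\sigma+(2+\sigma)\sin\sigma\big].$$

Direct calculation gives

$$\omega+\omega''''=0,\quad \int_0^\infty\omega^2ds=\omega'''(0)=2\sqrt2,\quad g_*+g_*''''=\omega,\quad g_*=1+O(s^4). \tag{C2}$$

### 1. Lower bound on $\mathrm E\,D_N$

Let $g$ be smooth, equal to one on a neighborhood of $(-\infty,0]$, and zero for large $s$. Set

$$\psi=k_-(y)\,g\Big(\frac{y-y_1}{\epsilon_1}\Big)+k_+(y)\,g\Big(\frac{y_2-y}{\epsilon_2}\Big),\qquad w=A\psi-\lambda_\ell ,$$

where $\ell$ is the linear function that appears in both $k_-$ and $k_+$. For large $N$, $w$ is smooth and is supported in $B$. It has $\Pi w=-\lambda_\ell$, and

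$$\theta-K=(1-\Pi)(\psi-k+\tau w)-\tau\lambda_\ell .$$

The function $\psi-k+\tau w$ vanishes outside $B$. Since $\tau q(y_i)=\epsilon_i^4$, it equals $J_i(g+g'''')+O(\tau^{1/4})$ in a layer of width $O(\epsilon_i)$ at each edge. Between the layers it is $O(\tau)$. So (C1) gives

$$D-\Phi_\tau(w)\le\sum_iJ_i^2\epsilon_i\int_0^\infty(g+g'''')^2ds+O(\tau^{1/2}). \tag{C3}$$

In the layers, $w=O(\tau^{-1})$ and $dw/d\gamma=O(\tau^{-5/4})$. Between them, both are bounded and $\psi=0$. It follows that $R(w)=O(\tau^{1/4})$ and $\tau^2\operatorname{osc}w=o(\tau^{1/4})$.

Extend $g_*$ by one to $s<0$. By (C2), the extension has three continuous derivatives and a square-integrable fourth derivative. Shifting, smoothing, and truncating it therefore give trial functions $g$ for which the integral in (C3) approaches $2\sqrt2$. With (5.7), this proves that the right-hand side of (5.11) is a lower bound.

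### 2. Upper bound on $\mathrm E\,D_N$

Let $w$ be the maximizer in (5.2), and put $\psi=\mathcal Cw$. Since $\mathcal C\ge0$, we have $\|\psi\|\le\|\theta\|$. Therefore

$$\|\theta\|^2=\mathcal D_\tau\le2\psi(0)-\|\psi\|^2\le D .$$

Outside $B$, $\theta=\psi$ belongs to the six-parameter family (3.4). Its parameters are thus bounded, and so is $\Pi w$. Equations (C1) and (C3) now show that $\|\theta-K\|\to0$, so the six parameters converge to those of $K$.

Put $\eta=\psi+4-6y$. Because $A\psi=w-\Pi w$ is square integrable, $\eta$ has three continuous derivatives across each edge. Its derivatives there are consequently bounded, and $\eta(y_i)\to J_i$. Also, $\|\eta\|$ is bounded. On $B$,

$$\theta-K=(1+\tau A)\eta+\tau\Pi w .$$

We test this against

$$\Omega=J_1\,\omega\Big(\frac{y-y_1}{\epsilon_1}\Big)+J_2\,\omega\Big(\frac{y_2-y}{\epsilon_2}\Big).$$

Four integrations by parts give

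$$\int_B\Omega\,(\theta-K)\,dy=\int_B\eta\,(1+\tau A)\Omega\,dy+\tau\Big[\Omega(q\eta'')'-q\Omega'\eta''+q\Omega''\eta'-(q\Omega'')'\eta\Big]_{y_1}^{y_2}+O(\tau).$$

By (C2), the leading terms of $(1+\tau A)\Omega$ cancel. At distance $\epsilon_is$ from an edge, what remains is $O\big(\tau^{1/4}(1+s)e^{-s/\sqrt2}\big)$. Its norm on $B$, and hence the integral on the right, is $O(\tau^{3/8})$.

Among the boundary terms, only those containing $\Omega'''$ exceed $O(\tau^{1/2})$. They sum to $\omega'''(0)\sum_iJ_i\,\eta(y_i)\,\epsilon_i$. Thus both $\int_B\Omega(\theta-K)\,dy$ and $\int_B\Omega^2dy$ equal $2\sqrt2\sum_iJ_i^2\epsilon_i+o(\tau^{1/4})$. It follows that

$$\|\theta-K\|^2\ge2\int_B\Omega\,(\theta-K)\,dy-\int_B\Omega^2dy=2\sqrt2\sum_iJ_i^2\epsilon_i+o(\tau^{1/4}).$$

With (C1) and (5.6), this proves that the right-hand side of (5.11) is also an upper bound.
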